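\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{xrems}{Remarks}

\newcommand{\V}{\mathbf{v}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Marginal Entropies in the Partially Thermostated Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles undergoing Kac collisions, $m$ of which are also coupled to a Maxwellian thermostat. Tossounian and Vaidyanathan proved that the spectral gap of this system is of order $\frac mN$ and that its relative entropy eventually decays at a rate at least of order $\frac m{N^2}$. We give short proofs of both theorems by comparing the evolution with one $N\times N$ matrix. The only inequality behind the entropy argument is Jensen's. The proofs yield i) the exact gap and ii) the best constant in the entropy bound at every time, which decays at a rate of order $\frac mN$.
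\end{abstract}

\section{Introduction}

Kac's model \cite{Kac} describes a spatially homogeneous gas through the one-dimensional velocities $\V=(v_1,\dots,v_N)$ of its particles. At exponentially distributed times, a random pair $(v_i,v_j)$ is rotated by a uniform angle. On a sphere of constant energy, the spectral gap is bounded below uniformly in $N$. This was shown by Janvresse \cite{Janvresse}, and the gap was computed in \cite{CCL,Maslen}. The entropy production constant, on the other hand, is essentially of order $\frac1N$, by the work of Villani \cite{Villani} and Einav \cite{Einav}.

Bonetto, Loss and Vaidyanathan \cite{BLV} obtained entropy decay at a rate independent of $N$ by coupling every particle to a heat bath. Tossounian and Vaidyanathan \cite{TV} then coupled only $m<N$ particles, so that the others can relax only through collisions. They bounded the gap by induction on $N$, starting from the full spectrum for $N=2$. Their entropy theorem combines Han's inequality, an induction on the number of thermostats, a time-ordered Dyson series and the inversion of a Laplace transform. They asked whether its rate can be raised from $\frac m{N^2}$ to $\frac mN$.

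We know of no later proof of that entropy theorem. The closest work concerns a Kac system coupled to a finite reservoir, which Bonetto, Geisinger, Loss and Ried \cite{BGLR} treated using hypercontractivity and Brascamp--Lieb inequalities. Bonetto, Han and Loss \cite{BHL} simplified their proof considerably by estimating the Fisher information and integrating along the Ornstein--Uhlenbeck semigroup (see also \cite{Hauger}). In both papers the evolution is expanded in collision histories and the constant comes from a linear computation, and we follow them in this.

In this paper we need neither the Fisher information nor an auxiliary semigroup. We divide the initial entropy among the particles, in such a way that the entropy of each marginal is at most the total share of the particles in it. This property survives a collision if the two colliding particles average their shares. It survives the action of a thermostat if the thermostated particle gives up its share. Hence the shares obey the same linear equation as the excess kinetic energies, and the theorem follows by solving a $2\times2$ system.

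The division of the entropy is the greedy construction of Edmonds \cite{Edmonds} and Shapley \cite{Shapley}, familiar from the chain rule proofs of the inequalities of Han \cite{Han} and Shearer \cite{CGFS}. The estimate for one collision extends to all marginals a symmetry argument from the proof of \cite[Lemma 4.2]{TV}. Our contribution is the observation that the resulting family of bounds is preserved by the evolution.

The same linear equation gives the gap. Reductions of a gap to a one-particle problem are known for other open systems. Salez \cite{Salez} proved one for exclusion with reservoirs. Caputo, Quattropani and Sau \cite[Theorem 1.11]{CQS} proved one for the boundary-driven Kipnis--Marchioro--Presutti model, which is closely related to the evolution of the energies $v_i^2$ here. Our formula for the gap is an instance of that phenomenon, and what we add is a direct proof of a few lines. None of the results cited above is assumed in what follows.

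\section*{Description of Model and Results}

Fix $1\le m<N$ and rates $\lambda,\mu>0$. After rescaling the velocities, the heat bath has temperature $1$. Let $g$ be the standard Gaussian density and $\gamma(\V)=\prod_i g(v_i)$. We write the distribution of the velocities as $h\gamma$, and call $h$ a \emph{density} if $h\ge0$ and $\int h\gamma\,d\V=1$. The master equation of \cite{TV} is
\begin{equation}\label{E:mast}
\frac{\partial h}{\partial t}=-\el h,\qquad
\el=\frac{2\lambda}{N-1}\sum_{i<j}(I-Q_{ij})+\mu\sum_{k=1}^m(I-P_k),
\end{equation}
where
\begin{align*}
Q_{ij}h&=\frac1{2\pi}\int_0^{2\pi}h(\dots,v_i\cos\theta+v_j\sin\theta,\dots,-v_i\sin\theta+v_j\cos\theta,\dots)\,d\theta,\\
P_kh&=\int h(v_1,\dots,v_{k-1},w,v_{k+1},\dots,v_N)\,g(w)\,dw .
\end{align*}
We use $P_k$ for all $k\le N$. These operators are averages that preserve $\gamma$, and they are orthogonal projections in $L^2(\RR^N,\gamma)$. The $P_k$ commute with each other, and $Q_{ij}$ commutes with $P_k$ for $k\ne i,j$. Both proofs rest on the fact that $Q_{ij}h$ is \emph{symmetric in $v_i$ and $v_j$}, since it depends on them only through $v_i^2+v_j^2$.

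The operators have counterparts acting on vectors $a\in\RR^N$. Let $q_{ij}$ replace both $a_i$ and $a_j$ by their mean, let $p_k$ replace $a_k$ by $0$, and put
\begin{equation}\label{E:M}
M=\frac{2\lambda}{N-1}\sum_{i<j}(I-q_{ij})+\mu\sum_{k=1}^m(I-p_k).
\end{equation}
This symmetric matrix governs the kinetic energies. Indeed, the polynomial $H_a=\sum_ia_i(v_i^2-1)$ satisfies $Q_{ij}H_a=H_{q_{ij}a}$ and $P_kH_a=H_{p_ka}$, so that
\begin{equation}\label{E:energy}
\el H_a=H_{Ma}.
\end{equation}

Set $\alpha=\frac m{N-1}$ and $\ell=\frac{N\lambda}{N-1}$. Let $\kappa_-<\kappa_+$ be the roots of
\[
\chi(s)=s^2-(\ell+\mu)s+\alpha\lambda\mu .
\]
As $\chi(0)>0$ and $\chi(\ell)=\mu(\alpha\lambda-\ell)<0$, we have $0<\kappa_-<\ell<\kappa_+$. Define
\begin{equation}\label{E:C}
C(t)=\frac{\kappa_+e^{-\kappa_-t}-\kappa_-e^{-\kappa_+t}}{\kappa_+-\kappa_-}.
\end{equation}
Differentiation shows that $C'\le0$ for $t\ge0$ and that
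\begin{equation}\label{E:ode}
C''+(\ell+\mu)C'+\alpha\lambda\mu\,C=0,\qquad C(0)=1,\quad C'(0)=0 .
\end{equation}
All we need to know about $M$ is the following lemma, whose proof is the $2\times2$ computation in Appendix~\ref{A:M}. Here $\one=(1,\dots,1)$.

\begin{lem}\label{L:M}\
\begin{itemize}
\item The smallest eigenvalue of $M$ is $\kappa_-$.
\item For $t\ge0$ we have $(e^{-tM}\one)_i\le C(t)$ for all $i$, with equality for $i>m$.
\end{itemize}
\end{lem}

In Section~\ref{S:L2} we show that the gap of $\el$ is $\kappa_-$. In Section~\ref{S:entr}, which can be read independently, we show that the entropy at time $t$ is at most $C(t)$ times its initial value. Appendix~\ref{A:opt} shows that this factor is optimal. The van Hove limit of \cite{TV}, which relates two kinds of thermostat, is a separate matter and is not discussed here.

\section{Approach to Equilibrium in $L^2$}\label{S:L2}

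Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\RR^N,\gamma)$. The spectral gap is
\[
\Delta_{N,m}=\inf\{\langle u,\el u\rangle:\ \|u\|=1,\ \langle u,1\rangle=0\}.
\]

\begin{thm}\label{T:gap}
We have $\Delta_{N,m}=\kappa_-$, and the gap is attained by a polynomial of degree two. In particular, as in \cite[Theorem 2.2]{TV},
\begin{equation}\label{E:TVgap}
\frac m{N-1}\,\Delta_{2,1}\le\Delta_{N,m}\le\frac m{N-1}\,\frac{2\lambda\mu}{\lambda+\mu}.
\end{equation}
\end{thm}

\begin{proof}
Let $\langle u,1\rangle=0$ and define $x\in\RR^N$ by $x_i=\|(I-P_i)u\|$. The terms of the telescoping sum $u=\sum_iP_1\cdots P_{i-1}(I-P_i)u$ are orthogonal. This gives $\|u\|^2\le|x|^2$, the Efron--Stein inequality \cite{ES}.

Fix $i<j$, and consider the mutually orthogonal projections $E=(I-P_i)P_j$ and $F=(I-P_j)P_i$. With $z=\|(I-P_i)(I-P_j)u\|$, we have $x_i^2=\|Eu\|^2+z^2$ and $x_j^2=\|Fu\|^2+z^2$. The symmetry of $Q_{ij}u$ gives $\|EQ_{ij}u\|=\|FQ_{ij}u\|$. Writing $w=(I-Q_{ij})u$ and using the triangle inequality, first in $\RR^2$ and then in $L^2$, we get
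\[
|x_i-x_j|\le\bigl|\,\|Eu\|-\|Fu\|\,\bigr|\le\|Ew\|+\|Fw\|\le\sqrt2\,\|w\| .
\]
Since $\|w\|^2=\langle u,(I-Q_{ij})u\rangle$, it follows that
\[
\langle u,\el u\rangle\ge\frac\lambda{N-1}\sum_{i<j}(x_i-x_j)^2+\mu\sum_{k=1}^mx_k^2
=x\cdot Mx\ge\kappa_-|x|^2\ge\kappa_-\|u\|^2 .
\]
By \eqref{E:energy}, equality holds for $u=H_a$ with $Ma=\kappa_-a$, which is the trial function used in \cite{TV}. Hence $\Delta_{N,m}=\kappa_-$.

It remains to check \eqref{E:TVgap}. The upper bound follows from $\kappa_-\kappa_+=\alpha\lambda\mu$ and $2\kappa_+\ge\lambda+\mu$. For the lower bound, $d=\Delta_{2,1}=\lambda+\frac12\bigl(\mu-\sqrt{4\lambda^2+\mu^2}\bigr)$ satisfies $0<d<\lambda$ and $\lambda\mu=(2\lambda+\mu)d-d^2$. Since $\ell\le(1+\alpha)\lambda$ and $\alpha\le1$,
\[
\chi(\alpha d)=\alpha d\,\bigl(2\lambda-\ell-(1-\alpha)d\bigr)\ge\alpha d\,(1-\alpha)(\lambda-d)\ge0 .
\]
As $\alpha d<\ell<\kappa_+$, this forces $\alpha d\le\kappa_-$.
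\end{proof}

\section{Approach to Equilibrium in Entropy}\label{S:entr}

The relative entropy of a density $h$ is $S(h)=\int h\log h\,\gamma\,d\V$. By Jensen's inequality, $S$ is nonnegative, is convex (also for countable mixtures), and is not increased by $P_k$ or $Q_{ij}$. Jensen's inequality also gives, for any two densities $h$ and $\varphi$,
\begin{equation}\label{E:gibbs}
\int h\log\frac h\varphi\,\gamma\,d\V\ge0 .
\end{equation}

\begin{thm}\label{T:entr}
Let $h$ be a density with finite entropy. For all $t\ge0$,
\begin{equation}\label{E:main}
S(e^{-t\el}h)\le C(t)\,S(h).
\end{equation}
Moreover, if $\delta_\pm=\frac{N\lambda+\mu}2\pm\frac12\sqrt{(N\lambda+\mu)^2-4m\lambda\mu/(N-1)}$, then
\begin{equation}\label{E:CD}
C(t)\le D(t):=\frac{\delta_+e^{-\delta_-t}-\delta_-e^{-\delta_+t}}{\delta_+-\delta_-}.
\end{equation}
\end{thm}

The bound with $D(t)$ in place of $C(t)$ is \cite[Theorem 4.1]{TV}. (If $\lambda$ or $\mu$ vanishes, then $D\equiv1$ and that bound is just Jensen's inequality.) We assume no symmetry of $h$.

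For the proof we keep track of all the marginals. Given $A\subset\{1,\dots,N\}$, put
\[
h_A=\Bigl(\prod_{k\notin A}P_k\Bigr)h,\qquad S_A(h)=S(h_A)=\int h\log h_A\,\gamma\,d\V .
\]
Then $S_\emptyset(h)=0$ and $S_A(h)\le S(h)$. All densities in this section have finite entropy, so these integrals converge absolutely. We write $A+i$ for $A\cup\{i\}$ and $a(A)$ for $\sum_{i\in A}a_i$.

\begin{defin}
A vector $a\in[0,\infty)^N$ \emph{dominates} $h$ if $S_A(h)\le a(A)$ for every $A$.
\end{defin}

We first find a dominating vector whose entries add up to $S(h)$, and then follow it through one jump of the process. Both steps use the classical strong subadditivity of entropy, whose proof we recall.

\begin{lem}\label{L:ssa}
If $A\subset B$ and $i\notin B$, then
\[
S_{A+i}(h)-S_A(h)\le S_{B+i}(h)-S_B(h).
\]
\end{lem}

\begin{proof}
Let $\varphi=h_{A+i}h_B/h_A$, with $\varphi=0$ where $h_A=0$. Only the factor $h_{A+i}$ depends on $v_i$, so $P_i\varphi=h_B$ and $\varphi$ is a density. The right side minus the left side equals $\int h_{B+i}\log(h_{B+i}/\varphi)\,\gamma\,d\V$, which is nonnegative by \eqref{E:gibbs}.
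\end{proof}

\begin{lem}\label{L:start}
Every $h$ is dominated by a vector $a$ with $\sum_ia_i=S(h)$.
\end{lem}

\begin{proof}
Write $[i]=\{1,\dots,i\}$ and take $a_i=S_{[i]}(h)-S_{[i-1]}(h)\ge0$. These numbers add up to $S(h)$. By Lemma~\ref{L:ssa},
\[
S_A(h)=\sum_{i\in A}\bigl(S_{A\cap[i]}(h)-S_{A\cap[i-1]}(h)\bigr)\le\sum_{i\in A}a_i . \qedhere
\]
\end{proof}

\begin{lem}\label{L:step}
If $a$ dominates $h$, then $p_ka$ dominates $P_kh$ and $q_{ij}a$ dominates $Q_{ij}h$.
\end{lem}

\begin{proof}
For the thermostat, $S_A(P_kh)=S_{A\setminus\{k\}}(h)\le a(A\setminus\{k\})=(p_ka)(A)$. For the collision, put $u=Q_{ij}h$ and consider two cases.
\begin{itemize}
\item $A$ contains both of $i,j$ or neither. Then $u_A=Q_{ij}h_A$ or $u_A=h_A$, respectively. Hence $S_A(u)\le S_A(h)\le a(A)=(q_{ij}a)(A)$.
\item $A=B+i$ or $A=B+j$, where $i,j\notin B$. Since $u$ is symmetric in $v_i$ and $v_j$, we have $S_{B+i}(u)=S_{B+j}(u)$. Lemma~\ref{L:ssa} for the sets $B\subset B+j$, followed by the first case, gives
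\begin{align*}
2S_A(u)=S_{B+i}(u)+S_{B+j}(u)&\le S_B(u)+S_{B+i+j}(u)\\
&\le2a(B)+a_i+a_j=2(q_{ij}a)(A).
\end{align*}
\end{itemize}
Thus $q_{ij}a$ dominates $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:entr}]
Let $r=N\lambda+m\mu$. By \eqref{E:mast}, $K=I-\el/r$ is a convex combination of the $Q_{ij}$ and $P_k$. Therefore
\[
e^{-t\el}=e^{-rt}\sum_{n\ge0}\frac{(rt)^n}{n!}K^n
\]
is a countable convex combination of products of these operators. By \eqref{E:M}, $e^{-tM}$ is the same combination of the corresponding products of the $q_{ij}$ and $p_k$. Take $a$ from Lemma~\ref{L:start}. Lemma~\ref{L:step} and the convexity of each $S_A$ show that $e^{-tM}a$ dominates $e^{-t\el}h$. Choosing $A=\{1,\dots,N\}$ and using Lemma~\ref{L:M}, we obtain
\[
S(e^{-t\el}h)\le\one\cdot e^{-tM}a=a\cdot e^{-tM}\one\le C(t)\sum_ia_i=C(t)\,S(h),
\]
which is \eqref{E:main}.

To compare the constants, note that $D$ solves \eqref{E:ode} with $\ell$ replaced by $N\lambda\ge\ell$. So $W=D-C$ satisfies $W(0)=W'(0)=0$ and
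\[
W''+(N\lambda+\mu)W'+\alpha\lambda\mu\,W=(N\lambda-\ell)\,|C'| .
\]
Thus $W$ is the convolution of the right side with $(e^{-\delta_-t}-e^{-\delta_+t})/(\delta_+-\delta_-)$. Both functions are nonnegative, and \eqref{E:CD} follows.
\end{proof}

\begin{xrems}\
\begin{itemize}
\item From \eqref{E:C} we have $e^{-\kappa_-t}\le C(t)\le(1+\kappa_-t)\,e^{-\kappa_-t}$. The rate in \eqref{E:main} is therefore the spectral gap, which is of order $\frac mN$. For $N=2$ the functions $C$ and $D$ coincide.
\item Since $C(t)$ is optimal (Appendix~\ref{A:opt}) and $C'(0)=0$, there is no $k>0$ for which $S(e^{-t\el}h)\le e^{-kt}S(h)$ for all $h$ and $t$. Consequently no entropy production inequality $-\frac{dS}{dt}\ge kS$ with $k>0$ holds along all solutions, even for fixed $N$.
\end{itemize}
\end{xrems}

\section{Conclusion}

The linear equation for the kinetic energies determines both the spectral gap and the worst-case decay of entropy. In particular, if a fixed fraction of the particles is thermostated, the entropy decays on a time scale independent of $N$, for every initial state of finite entropy.

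The equality of the rates was used only to compute with $M$. If the collision rates depend on the pair and the thermostat rates on the particle, the same proof gives \eqref{E:main} with $\max_i(e^{-tM}\one)_i$ in place of $C(t)$, where $M$ is formed with the new rates. The argument does rely on the symmetry of $Q_{ij}h$, so it does not directly cover the more general angular distributions allowed in \cite{BHL}.

\appendix

\section{Appendix: Spectrum of the Matrix $M$}\label{A:M}

We prove Lemma~\ref{L:M}. By \eqref{E:M},
\[
(Ma)_i=\frac\lambda{N-1}\sum_j(a_i-a_j)+\mu\,1_{\{i\le m\}}\,a_i .
\]
Let $V$ be the plane of vectors taking one value $x$ for $i\le m$ and one value $y$ for $i>m$. It is invariant under $M$, which acts on it by
\[
(x,y)\mapsto\bigl(\mu x+(\ell-\alpha\lambda)(x-y),\ \alpha\lambda(y-x)\bigr).
\]
This map has trace $\ell+\mu$ and determinant $\alpha\lambda\mu$, so its characteristic polynomial is $\chi$. The space $V^\perp$ is also invariant. There $\sum_ja_j=0$, and hence $a\cdot Ma\ge\ell|a|^2$. As $\kappa_-<\ell$, the smallest eigenvalue of $M$ is $\kappa_-$.

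The vector $e^{-tM}\one$ lies in $V$; call its two values $x(t)$ and $y(t)$. Then $x(0)=y(0)=1$ and $y'=\alpha\lambda(x-y)$, so $y'(0)=0$. Since $\chi(M)=0$ on $V$, the function $y$ solves \eqref{E:ode}, and so $y=C$. Finally, $\alpha\lambda(x-y)=C'\le0$ gives $x\le C$. \qed

\section{Appendix: Optimality of the Entropy Bound}\label{A:opt}

We show that for each $t$, the factor $C(t)$ in \eqref{E:main} cannot be lowered. Give the particles without a thermostat a large mean velocity $R$:
\[
h=\prod_{i>m}e^{Rv_i-R^2/2},\qquad S(h)=\tfrac12(N-m)R^2 .
\]
This density lies in $L^2(\RR^N,\gamma)$ and is symmetric within each group of particles. Put $h_t=e^{-t\el}h$. By self-adjointness, \eqref{E:energy} and Lemma~\ref{L:M},
\[
\int\bigl(|\V|^2-N\bigr)h_t\,\gamma\,d\V=\langle h,H_{e^{-tM}\one}\rangle=(N-m)R^2\,C(t)=2\,C(t)\,S(h).
\]
For $T>1$, apply \eqref{E:gibbs} to $h_t$ and the density $\varphi=T^{-N/2}e^{(1-1/T)|\V|^2/2}$. This gives
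\[
S(h_t)\ge\int h_t\log\varphi\,\gamma\,d\V\ge\Bigl(1-\frac1T\Bigr)C(t)\,S(h)-\frac N2\log T .
\]
Divide by $S(h)$, and let $R\to\infty$ and then $T\to\infty$. Together with \eqref{E:main}, this proves
\[
\sup_{0<S(h)<\infty}\frac{S(e^{-t\el}h)}{S(h)}=C(t).
\]

\end{document}
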